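\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The Levi Problem Without Unimodularity]{The Levi Problem On Strongly Pseudoconvex $G$-Bundles Without Unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $G$ act freely, properly and cocompactly on a strongly pseudoconvex complex manifold $M$. We attach to $G$ a closed cone $\mathcal N\subset\mathfrak g^*$, which is empty when $G$ is unimodular. If the moment map sends a single boundary point outside $\mathcal N$, then the Bergman space of $M$ is infinite $G$-dimensional, every boundary point is a local peak point for it, and the Bergman kernel has Fefferman's expansion on a dense open part of the boundary. For arbitrary $G$ we also give a geometric condition that is necessary and sufficient for the solvability of the Levi problem in $L^2$.
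\end{abstract}
\maketitle

\section{Introduction}

\subsection{Basic definitions and statement of main theorem}
Let $G$ be a Lie group, possibly disconnected, with a free, proper left action by holomorphic transformations on a complex manifold $\widetilde M$ of dimension $n$. Let $\rho$ be a smooth invariant real function with $d\rho\neq0$ on $bM=\{\rho=0\}\neq\emptyset$. Suppose that $M=\{\rho<0\}$ is connected and strongly pseudoconvex and that $X=\bar M/G$ is compact. We then call $M$ a {\it strongly pseudoconvex $G$-bundle}.

Fix an invariant Hermitian metric, with volume $dV$, and a left Haar measure $dg$. Let $L^2\mathcal O(M)$ be the space of square-integrable holomorphic functions and $K(z,w)$ its reproducing kernel. The function $K(z)=K(z,z)$ is invariant. Choose a real $\zeta\in C_c^\infty(\bar M)$ with
\begin{equation}\label{cutoff}
\int_G\zeta(g^{-1}z)^2\,dg=1\qquad(z\in\bar M)
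\end{equation}
and put $\dim_GL^2\mathcal O(M)=\int_M\zeta^2K\,dV$. For unimodular $G$ this is the von Neumann dimension. For any $G$, its finiteness does not depend on $\zeta$.

A point $p\in bM$ is a {\it local peak point} if some element of $L^2\mathcal O(M)$ is unbounded near $p$ and bounded near all other points of a neighborhood of $p$ in $\bar M$. We say that {\it Fefferman's expansion holds at $p$} if, near $p$,
\[K=a\,|\rho|^{-n-1}+b\log|\rho|,\qquad a,b\ \text{smooth up to }bM,\quad a(p)>0.\]

Perez \cite{P2} proved that $\dim_GL^2\mathcal O(M)=\infty$ under two assumptions: $G$ is unimodular, and the action is {\it amenable}, which is a condition on convolutions of powers of the Levi polynomial. An example of Gromov, Henkin and Shubin \cite{GHS} shows that the first assumption cannot simply be deleted. We replace both by a weaker condition at one boundary point.

Each $Y$ in the Lie algebra $\mathfrak g$ generates a vector field $Y=Z_Y+\bar Z_Y$ with $Z_Y$ holomorphic. Since $Y\rho=0$, the equation
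\[Z_Y\rho(z)=i\,\mu(z)(Y)\]
defines the {\it moment map} $\mu:\widetilde M\to\mathfrak g^*$. Write $\Ad^*(g)\xi=\xi\circ\Ad(g^{-1})$.

\begin{definition}
The {\rm modular null cone} $\mathcal N$ of $G$ consists of those $\xi\in\mathfrak g^*$ for which there are $\xi_j\in\mathfrak g^*$ and $g_j\in G$ with
\[\xi_j\to\xi,\qquad\Ad^*(g_j)\xi_j\to0,\qquad\det\Ad^*(g_j)\to0.\]
\end{definition}

This is a closed invariant cone that depends only on $G$. It is empty if $G$ is unimodular, because then $|\det\Ad^*|\equiv1$.

\begin{theorem}\label{main}
Let $G$ be any Lie group and $M$ a strongly pseudoconvex $G$-bundle. Assume that $\mu(p)\notin\mathcal N$ for at least one $p\in bM$. Then:
\begin{enumerate}
\item $K\ge c|\rho|^{-n-1}$ near $p$ for some $c>0$, and so $\dim_GL^2\mathcal O(M)=\infty$;
\item every point of $bM$ is a local peak point;
\item Fefferman's expansion holds on a dense open subset of $bM$, and on all of $bM$ if $\mu(bM)\cap\mathcal N=\emptyset$.
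\end{enumerate}
If $\mathcal N$ has empty interior, every strongly pseudoconvex $G$-bundle satisfies the assumption.
\end{theorem}

The last sentence applies to all unimodular groups and to many others. For example, it applies whenever $\mathfrak g^*$ carries a nonconstant $G$-invariant polynomial, and in particular whenever the center of $G$ is not discrete.

Our second result says exactly when the Levi problem can be solved. Let $\Omega$ be the canonical bundle. An {\it admissible weight} is a function $\varphi\not\equiv-\infty$ such that, in local coordinates, $e^{-\varphi}dV=e^{-\phi}d\lambda$ with $\phi$ plurisubharmonic and $d\lambda$ Lebesgue measure. Equivalently, it is a singular metric of semipositive curvature on $\Omega^*$. An example is $\log|\sigma|^2$, where $\sigma$ is a nonzero holomorphic section of $\Omega^*$. Call a manifold {\it generically Stein} if it becomes Stein after a closed, locally pluripolar set is removed.

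\begin{theorem}\label{criterion}
For any Lie group $G$ and any strongly pseudoconvex $G$-bundle $M$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L^2\mathcal O(M)\neq\{0\}$;
\item[(b)] $M$ is generically Stein and has an admissible weight that is bounded above;
\item[(c)] every point of $bM$ is a local peak point.
\end{enumerate}
They imply Fefferman's expansion on a dense open subset of $bM$.
\end{theorem}

\subsection{Compact case and regular coverings}
When $\bar M$ is compact, one cuts off a function of the Levi polynomial and corrects it by solving a $\dbar$-equation. The obstructions form a finite-dimensional space, by Kohn's estimates \cite{FK}. For discrete $G$, the obstructions have finite von Neumann dimension in the sense of Atiyah \cite{A}, and this is how \cite{GHS} shows that all boundary points are local peak points. Brudnyi \cite{Br} treats coverings that need not be regular.

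\subsection{$G$-bundles}
For unimodular $G$, the Kohn Laplacian $\square$ is $G$-Fredholm in positive degrees \cite{P1}. This is the basis of \cite{P2}. Della Sala and Perez verified amenability for a class of natural examples \cite{DP1}. In \cite{DP2} they obtained $\dim_GL^2\mathcal O(M)=\infty$ for unimodular $G$ when some boundary orbit is complex tangential, that is, when $\mu$ has a zero on $bM$.

Without unimodularity the $G$-dimension does not come from a trace, so obstructions cannot be counted. Instead we encode the obstruction to correcting a function by finitely many matrix coefficients on $G$, and split $G$ according to the size of $\det\Ad$. Where the determinant is bounded below, a change of variables gives compactness, as in the mass transport principle of \cite{BLPS}. Where it is small, we compare the left and right derivatives of the matrix coefficients. These differ by the coadjoint action, and this is where $\mathcal N$ enters.

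\subsection{Important examples}
The group in the counterexample of \cite{GHS} is the member $\alpha=2$ of a family $G_\alpha=\mathbb R\ltimes\mathbb R^2$, in which only $G_{-1}$ is unimodular. Theorem \ref{main} applies to every $G_\alpha$-bundle if $\alpha\le0$, while for each $\alpha>0$ other than $1$ there is a bundle with $L^2\mathcal O=\{0\}$. Another example shows that the dense open set in Theorem \ref{criterion} can be smaller than $bM$.

That example also shows that the assumption of Theorem \ref{main} is not necessary. We have not determined all groups for which the Bergman space is always nonzero. In particular, we do not know whether $\dim G<n$ suffices.

\subsection{Other approaches and results}
Embeddings of spectral subspaces of $\square$ into $L^2(G)\otimes\mathbb C^N$ appear in \cite{GHS} and, for general $G$, in \cite{P3}; Lemma \ref{frame} is a variant. Our localization of the Bergman kernel follows Fefferman \cite{F}; see \cite{HL} for compact manifolds with boundary and \cite{HHL} for unbounded pseudoconvex domains in $\mathbb C^n$. The patching of singular weights in Section 4 is in the style of Demailly \cite{D2}.

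Section 2 treats matrix coefficients, and Section 3 applies them to the Levi polynomial. Section 4, which is needed only for Theorem \ref{criterion}, constructs admissible weights. Section 5 contains the examples and Section 6 the proofs of the two theorems.

\section{Matrix Coefficients}

We first normalize $\rho$. Replace it by $e^{\lambda\rho}-1$ with $\lambda$ large, compose with a convex nondecreasing function, and shrink $\widetilde M$. We may then assume that $\widetilde M=\{\rho<t_0\}$ for some $t_0>0$, that $\rho$ is bounded and plurisubharmonic, and that it is strictly plurisubharmonic and without critical points on the {\it collar} $\{\rho>-t_0\}$. We may also assume that $M_t=\{\rho<t\}$ is a strongly pseudoconvex $G$-bundle for $|t|<t_0$. On $bM$, the moment map is only multiplied by a positive constant. By the mean value inequality and invariance, a square-integrable holomorphic section on $M_t$ is bounded and tends to zero at infinity on $\bar M_s$ for $s<t$.

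Let $\mathcal E$ be the trivial bundle, $\Omega$ or $\Omega^*$. In this section, sections and forms take values in $\mathcal E$. Let $P$ be the Bergman projection and $R(g)=(g^{-1})^*$ the unitary action of $G$, and let $Yu$ denote the Lie derivative. For a $(0,1)$-form $v\in\Dom\dbar\cap\Dom\dbar^*$, put
\[\|v\|_Q^2=\|v\|^2+\|\dbar v\|^2+\|\dbar^*v\|^2.\]
Kohn's subelliptic estimate \cite[Chapter 2]{FK} and Rellich's theorem give:
\begin{equation}\label{kohn}
\begin{gathered}
\text{the forms with $\|v\|_Q\le1$ supported in a fixed}\\
\text{compact subset of $\bar M$ are precompact in $L^2$.}
\end{gathered}
\end{equation}

If $\phi$ is smooth with compact support, the Cauchy--Schwarz inequality and the properness of the action give
\begin{equation}\label{bessel}
\int_G|\langle v,R(g)\phi\rangle|^2\,dg\le C_\phi\|v\|^2.
\end{equation}
A converse holds on the spectral subspace $\mathcal L$ of $\square=\dbar\dbar^*+\dbar^*\dbar$ on $(0,1)$-forms that belongs to the interval $[0,1]$.

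\begin{lemma}\label{frame}
There are smooth $(0,1)$-forms $\phi_1,\dots,\phi_N$ with compact support in $M$ such that
\[\|v\|^2\le2\sum_{i=1}^N\int_G|\langle v,R(g)\phi_i\rangle|^2\,dg\qquad(v\in\mathcal L).\]
\end{lemma}

\begin{proof}
Put $v_g=\zeta R(g)^{-1}v$. By \eqref{cutoff},
\[\int_G\|v_g\|^2dg=\|v\|^2,\qquad\int_G\|v_g\|_Q^2dg\le C\|v\|_Q^2\le2C\|v\|^2.\]
Take an orthonormal basis $(e_i)$ of the $L^2$ forms consisting of smooth forms with compact support in $M$. By \eqref{kohn} there is an $N$ such that
\[\|v_g\|^2\le\sum_{i\le N}|\langle v_g,e_i\rangle|^2+\frac1{4C}\|v_g\|_Q^2\]
for all $v$ and $g$. Integrate over $G$ and take $\phi_i=\zeta e_i$.
\end{proof}

Fix a basis $(Y_l)$ of $\mathfrak g$ and the corresponding Euclidean norms.

\begin{proposition}\label{key}
Let $\xi_0\in\mathfrak g^*\setminus\mathcal N$. There is a constant $C$ with the following property. Let $u_j$ be smooth sections on $\bar M$, supported in a fixed compact set $B$, with $u_j\to0$ weakly in $L^2$ and $\|\dbar u_j\|\to0$. Let $k_j\to\infty$. Then
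\[\limsup_j\|u_j-Pu_j\|\le C\limsup_j\frac1{k_j}\sum_l\|Y_lu_j-ik_j\xi_0(Y_l)u_j\|.\]
\end{proposition}

\begin{proof}
Let $T$ be the partial isometry in the polar decomposition of $\dbar$ on sections, composed with the spectral projection of $\dbar^*\dbar$ for $(0,1]$. It commutes with $R$, its image lies in $\mathcal L$, and
\[\|u-Pu\|^2\le\|Tu\|^2+\|\dbar u\|^2.\]
By Lemma \ref{frame} it is enough to estimate in $L^2(G)$, for each $\phi=\phi_i$, the smooth functions
\[F_j(g)=\langle Tu_j,R(g)\phi\rangle=\langle u_j,R(g)\psi\rangle,\qquad\psi=T^*\phi.\]

Since $\xi_0\notin\mathcal N$ and $\det\Ad^*(g^{-1})=\det\Ad(g)$, there is a $\delta>0$ such that
\begin{equation}\label{sep}
|\xi-\xi_0|<\delta\ \text{ and }\ |\det\Ad(g)|<\delta\quad\Longrightarrow\quad|\Ad^*(g^{-1})\xi|\ge\delta.
\end{equation}
Let $G_-=\{|\det\Ad|<\delta\}$ and $G_+=G\setminus G_-$.

{\it The set $G_+$.} Write $m$ for the Haar measure. The set $S=\{g\mid gB\cap B\neq\emptyset\}$ is compact. If $g_0\in G_+$ and $g_0z\in B$, then $\{g\mid gz\in B\}\subset Sg_0$, and
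\[m(Sg_0)=m(g_0^{-1}Sg_0)=m(S)/|\det\Ad(g_0)|\le m(S)/\delta.\]
Consequently
\[\int_{G_+}\|R(g)\psi\|_{L^2(B)}^2dg=\int_M|\psi(z)|^2\,m\{g\in G_+\mid gz\in B\}\,dV(z)<\infty.\]
Now $|F_j(g)|\le\|u_j\|\,\|R(g)\psi\|_{L^2(B)}$, and $F_j\to0$ pointwise. By dominated convergence, $F_j\to0$ in $L^2(G_+)$.

{\it The set $G_-$.} Define $\alpha_j(g)\in\mathfrak g^*\otimes\mathbb C$ by
\[\alpha_j(g)(Y)=\frac d{ds}\Big|_{s=0}F_j(\exp(sY)g)=\langle TYu_j,R(g)\phi\rangle.\]
Differentiating on the other side gives
\[\big(\Ad^*(g^{-1})\alpha_j(g)\big)(Y)=\frac d{ds}\Big|_{s=0}F_j(g\exp(sY))=-\langle Tu_j,R(g)Y\phi\rangle.\]
So \eqref{bessel} yields
\begin{align*}
\|\alpha_j-ik_jF_j\xi_0\|_{L^2(G)}&\le C\sum_l\|Y_lu_j-ik_j\xi_0(Y_l)u_j\|,\\
\|\Ad^*(g^{-1})\alpha_j(g)\|_{L^2(G)}&\le C\|u_j\|.
\end{align*}
At a point $g\in G_-$ with $F_j(g)\neq0$, apply \eqref{sep} to $\xi=\im\big(\alpha_j(g)/(k_jF_j(g))\big)$. Either $|\xi-\xi_0|\ge\delta$ or $|\Ad^*(g^{-1})\xi|\ge\delta$. In both cases
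\[\delta k_j|F_j(g)|\le|\alpha_j(g)-ik_jF_j(g)\xi_0|+|\Ad^*(g^{-1})\alpha_j(g)|.\]
Take norms in $L^2(G_-)$ and divide by $\delta k_j$. The last term contributes $O(1/k_j)$, since $\|u_j\|$ is bounded.
\end{proof}

\begin{rem}{\rm The action need not be free here, and the boundary enters only through \eqref{kohn}.}\end{rem}

\section{Levi's Function and the Bergman Kernel}

\subsection{A lower bound}
Fix $p\in bM$ and coordinates near $p$. For $x\in bM$ close to $p$, let
\[q_x(z)=\sum_k\rho_{z_k}(x)(z_k-x_k)+\frac12\sum_{k,l}\rho_{z_kz_l}(x)(z_k-x_k)(z_l-x_l)\]
be the Levi polynomial. On a fixed neighborhood of $p$,
\begin{equation}\label{levi}
2\re q_x(z)\le\rho(z)-c|z-x|^2.
\end{equation}
Below, $\chi$ is a cutoff function supported in such a neighborhood and equal to $1$ near $p$.

\begin{proposition}\label{lower}
If $\mu(p)\notin\mathcal N$, then the Bergman kernel of $\mathcal E$ is at least $c|\rho|^{-n-1}$ on the diagonal near $p$.
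\end{proposition}

\begin{proof}
Let $z_j\to p$ in $M$. Let $x_j$ be the boundary point nearest to $z_j$, and put $k_j=1/|z_j-x_j|$. For $0<\eta<1$ put $w(s)=e^s/(1-\eta s)$. When $\re s\le0$,
\[|w(s)|^2\le\frac{e^{2\re s}}{1+\eta^2(\im s)^2},\qquad|w'(s)-w(s)|\le\eta|w(s)|.\]
In a local holomorphic frame of $\mathcal E$, define
\[u_j=k_j^{(n+1)/2}\,\chi\,w(k_jq_{x_j}).\]
Use $\rho$, $\im q_{x_j}$ and $n-1$ complex tangential variables as coordinates. Then \eqref{levi} gives
\[\|u_j\|^2\le C/\eta,\qquad\big\||z-x_j|\,u_j\big\|^2\le C/(\eta k_j).\]
Hence $u_j\to0$ weakly. Also $\|\dbar u_j\|\to0$, because $w(k_jq_{x_j})$ is exponentially small on $\bar M\cap\supp d\chi$. Since $Z_Yq_x(z)=i\mu(x)(Y)+O(|z-x|)$,
\[k_j^{-1}\|Y_lu_j-ik_j\mu(p)(Y_l)u_j\|\le C\eta\|u_j\|+o(1).\]
Proposition \ref{key} therefore gives $\limsup\|u_j-Pu_j\|\le C\sqrt\eta$.

The manifold $M$ contains a polydisc centered at $z_j$ with radius $c/k_j$ in the complex normal direction and $c/\sqrt{k_j}$ in the others. On it, $u_j-Pu_j$ is holomorphic. So for large $j$,
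\[|(u_j-Pu_j)(z_j)|\le C\sqrt\eta\,k_j^{(n+1)/2},\qquad|u_j(z_j)|\ge c\,k_j^{(n+1)/2},\]
with $c$ and $C$ independent of $\eta$ and of the sequence. For a fixed small $\eta$ we obtain $|Pu_j(z_j)|^2\ge c'k_j^{n+1}\|Pu_j\|^2$ with $Pu_j\neq0$, which proves the assertion.
\end{proof}

\subsection{Solving the $\dbar$-equation}
We use the following theorem of Knorr--Schneider \cite{KS} and Siu \cite{Si} on $1$-convex maps.

\begin{theorem}\label{KS}
Let $F$ be a holomorphic map from a reduced complex space $W$ to a Stein space. Let $\phi$ be a smooth plurisubharmonic function on $W$ that is strictly plurisubharmonic outside one of its sublevel sets. If $F$ is proper on every set $\{\phi\le s\}$, then $W$ is holomorphically convex.
\end{theorem}

We will sometimes enlarge $M$ to $M'=\{\rho-\epsilon\chi_0<0\}$, where $\chi_0\ge0$ is a cutoff function near a boundary point and $\epsilon\ge0$ is small. The case $M'=M$ is included.

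\begin{lemma}\label{stein}
If some nonzero $f\in\mathcal O(M')$ is square-integrable on $M$, then $M'$ is generically Stein.
\end{lemma}

\begin{proof}
Let $W=M'\setminus f^{-1}(0)$ and $\phi=-\log(\epsilon\chi_0-\rho)$. On each sublevel set of $\phi$, the function $f$ tends to zero at infinity. So Theorem \ref{KS} applies to $f:W\to\mathbb C\setminus\{0\}$, and $W$ has a Remmert reduction $W\to W'$. By the maximum principle, its fibers through points of the collar are single points. Hence it is biholomorphic over the complement of a proper analytic subset of the irreducible Stein space $W'$. Choose a nonzero $h\in\mathcal O(W')$ vanishing on that subset. Then $\{h\neq0\}$ is Stein, and it is biholomorphic to the complement in $M'$ of a closed, locally pluripolar set.
\end{proof}

\begin{lemma}\label{hor}
Let $M'$ be generically Stein, let $\varphi$ be an admissible weight on $M'$ that is bounded above, and let $B$ be a compact subset of the collar. Let $v$ be a $\dbar$-closed $(0,1)$-form on $M'$ that vanishes outside $B$ and is square-integrable for $e^{-\varphi}dV$. Then $v=\dbar u$ with $u\in L^2(M')$ and
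\[\int_{M'}|u|^2e^{-\varphi}dV\le C_B\int_{M'}|v|^2e^{-\varphi}dV.\]
The same holds, with $\varphi=0$, for forms with values in $\Omega$.
\end{lemma}

\begin{proof}
Regard $v$ as an $(n,1)$-form with values in $\Omega^*$, and use the weight $\varphi+\rho$. Its curvature is at least $i\partial\dbar\rho$, which is semipositive everywhere and positive on $B$. On the Stein open subset, the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 5.1]{D1} gives a solution with
\[\int|u|^2e^{-\varphi-\rho}dV\le\int|v|^2_{i\partial\dbar\rho}\,e^{-\varphi-\rho}dV.\]
A closed, locally pluripolar set has capacity zero. Locally, then, there are functions $0\le\chi_j\le1$ vanishing near it with $\chi_j\to1$ almost everywhere and $d\chi_j\to0$ in $L^2$. Passing to the limit in $\dbar(\chi_ju)$ shows that $\dbar u=v$ on all of $M'$. For $\Omega$-valued forms, use the weight $\rho$ alone.
\end{proof}

\subsection{Localization and peak points}

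\begin{lemma}\label{local}
Let $V$ be a neighborhood of $p\in bM$. Suppose that every $\dbar$-closed, square-integrable, $\mathcal E$-valued $(0,1)$-form $v$ on $M$ that vanishes outside $V$ equals $\dbar u$ with $\|u\|\le C\|v\|$. Then Fefferman's expansion holds at $p$ for the Bergman kernel of $\mathcal E$. If $v$ also vanishes near $p$, then the solution with $Pu=0$ is smooth up to the boundary near $p$.
\end{lemma}

\begin{proof}
Choose a small, smoothly bounded, strongly pseudoconvex domain $D\subset M\cap V$ that coincides with $M$ near $p$. For the second assertion, take $D$ disjoint from $\supp v$. Trivialize $\mathcal E$ over $D$ and let $K_D$ be the Bergman kernel for the norm induced from $M$. This kernel has Fefferman's expansion and is smooth on $\bar D\times\bar D$ off the boundary diagonal; see \cite{F,BS}, and \cite{En} for general smooth weights.

Let $\kappa_w$ be $K_D(\cdot,w)$ extended by zero, and let $\chi$ be supported where $D$ and $M$ agree. For $w\in\bar D$ near $p$, both $(1-\chi)\kappa_w$ and $\dbar(\chi\kappa_w)=\kappa_w\dbar\chi$ are smooth $L^2$-valued functions of $w$. By hypothesis, $(1-P)(\chi\kappa_w)$ is the image of the second under a fixed bounded operator. Thus $e_w=(1-P)\kappa_w$ is smooth in $w$ up to the boundary.

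Since $\kappa_w$ reproduces holomorphic sections, $P\kappa_w=K(\cdot,w)$. Therefore
\[K_D(z,w)-K(z,w)=\langle e_w,e_z\rangle\]
is smooth near $(p,p)$. Finally, $u$ is holomorphic on $D$ and $Pu=0$, so $u(w)=\langle u,\kappa_w\rangle=\langle u,e_w\rangle$.
\end{proof}

Write $q=q_p$. By \eqref{levi}, real powers of $-q$ are holomorphic on $M$ near $p$.

\begin{lemma}\label{power}
For each nonzero holomorphic germ $a$ at $p$ there is a $\tau$ such that, on $M$ near $p$, the function $a(-q)^{-\tau}$ is unbounded and square-integrable.
\end{lemma}

\begin{proof}
Let $\tau_0$ be the supremum of the exponents for which the function is bounded. It is finite, because $a$ vanishes to finite order along some ray entering $M$ at $p$. For $\tau=\tau_0+1/4$ the function is unbounded, and it is $O(|q|^{-1/3})=O(|z-p|^{-2/3})$.
\end{proof}

\begin{proposition}\label{section}
Let $M$ be generically Stein. Suppose that $\Omega^*$ has a nonzero holomorphic section $\sigma$ on some $M_t$, $t>0$, that is bounded on $M$. Then every point of $bM$ is a local peak point, and Fefferman's expansion holds on a dense open subset of $bM$.
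\end{proposition}

\begin{proof}
Lemma \ref{hor}, with $\varphi=\log|\sigma|^2$, verifies the hypothesis of Lemma \ref{local} wherever $\sigma\neq0$. This is a dense open subset of $bM$.

Now let $p\in bM$ be arbitrary. Let $dz$ be a local frame of $\Omega$, put $a=\sigma(dz)$, and take $\tau$ from Lemma \ref{power}. Lemmas \ref{hor} and \ref{local}, for $\mathcal E=\Omega$, give a square-integrable $u$, smooth up to the boundary near $p$, with $\dbar u=(-q)^{-\tau}\dbar\chi\otimes dz$. Then $\chi a(-q)^{-\tau}-\sigma(u)$ belongs to $L^2\mathcal O(M)$ and has a local peak at $p$.
\end{proof}

\section{Weights on the Anticanonical Bundle}

\subsection{A complex tangential orbit}
In this case the Oka--Grauert argument can be carried out on the quotient.

\begin{proposition}\label{tangent}
If $\mu(p)=0$ for some $p\in bM$, then $\Omega^*$ has a nonzero invariant holomorphic section on some $M_\epsilon$, $\epsilon>0$.
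\end{proposition}

\begin{proof}
Let $L$ be the complex Hessian of $\rho$ at $p$. From $\bar Z_{Y'}\rho=-Z_{Y'}\rho$ we get $L(Z_Y,\bar Z_{Y'})=-Z_YZ_{Y'}\rho(p)$. This is symmetric in $Y,Y'$, since $[Z_Y,Z_{Y'}]\rho(p)=0$. So it is a real form on $\mathfrak g$, and it is positive definite because the action is free. It follows that the $Z_{Y_l}(p)$ are linearly independent over $\mathbb C$.

By the Frobenius theorem there are coordinates $(z',z'')$ centered at $p$ in which the $Z_Y$ span the tangent spaces of the leaves $z''=\mathrm{const}$, with $Z_{Y_l}(p)=\partial/\partial z'_l$. After a linear change, the $z'$- and $z''$-directions are $L$-orthogonal. The differential $d\rho(p)$ vanishes in the $z'$-directions. Differentiating $Y_l\rho=0$ therefore shows that the quadratic part of $\rho$ does not depend on $\re z'$. By orthogonality it then has no terms mixing $\im z'$ and $z''$. Consequently, on a small ball $S$ in $\{\re z'=0\}$,
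\[2\re q\le\rho-c|z|^2,\]
where $q$ is a holomorphic polynomial in $z''$ alone with $q(p)=0$ and $dq(p)\neq0$.

Transport a holomorphic frame of $\Omega^*$ along $\{z'=0\}$ by the local complexified action. This gives a frame $\sigma_0$ near $p$ annihilated by $\mathfrak g$. Both $q$ and $\sigma_0$ extend invariantly and holomorphically to the open set $GS\cong G\times S$. Let $\chi$ be an invariant cutoff function supported in $GS$ and equal to $1$ near $Gp$. Fix $t>0$ such that $\re q<0$ on $\bar M_t\cap\supp d\chi$.

We claim that the complex of invariant $\Omega^*$-valued forms on $M_t$, with norm $\|v\|_X=\|\zeta v\|$, has finite-dimensional cohomology in degree one. Here $\zeta$ satisfies \eqref{cutoff} on $\bar M_t$. For $u$ with compact support in $\bar M_t$, put $u^\natural=\int_GR(g)u\,dg$. This averaging commutes with $\dbar$, and for invariant $v$,
\[\langle u^\natural,v\rangle_X=\langle u,\gamma v\rangle,\qquad\gamma(z)=\int_G\zeta(gz)^2dg>0.\]
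Suppose $v$ is in the domains of $\dbar$ and of its adjoint for $\|\cdot\|_X$. The identity shows that $\zeta\gamma v\in\Dom\dbar\cap\Dom\dbar^*$, with $\|\zeta\gamma v\|_Q$ bounded by a multiple of the graph norm of $v$. By \eqref{kohn}, the unit ball of that graph norm is precompact. This proves the claim \cite[\S1.1]{H}.

Take $\epsilon\in(0,t)$ so small that $q=\epsilon$ at some point of $M_t$ near which $\chi=1$. By the claim, some nontrivial finite combination $\sum_{j\ge1}c_j(\epsilon-q)^{-j}\sigma_0\dbar\chi$ equals $\dbar u$ on $M_t$, with $u$ invariant. The invariant section
\[\sigma=\chi\sum_jc_j(\epsilon-q)^{-j}\sigma_0-u\]
is meromorphic on $M_t$ and has a pole, so it is nonzero. It is holomorphic on $M_\epsilon$, since there $2\re q<\epsilon$ on $\supp\chi$.
\end{proof}

\subsection{No complex tangential orbit}
We use standard facts about coherent sheaves \cite{GR}. In particular, the sections of a coherent subsheaf $\mathcal S$ of a line bundle are closed under locally uniform limits. With the open mapping theorem, this gives the following {\it comparison principle}. Suppose that $\sigma_1,\dots,\sigma_l$ generate $\mathcal S$ near a point. Then a family of sections of $\mathcal S$ that is uniformly bounded on a neighborhood of the point satisfies a uniform bound $|\sigma|^2\le A\sum|\sigma_j|^2$ on a smaller neighborhood.

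\begin{proposition}\label{transverse}
Suppose that $\mu\neq0$ everywhere on $bM$ and that $\mathcal H=L^2\mathcal O(M)\neq\{0\}$. Then some $M_t$, $t>0$, has an admissible weight $\varphi$ that is bounded above and such that each point of $bM$ has a neighborhood on which $\varphi\ge\log|a|^2$ for a holomorphic function $a\not\equiv0$.
\end{proposition}

\begin{proof}
Let $\mathcal J$ be the ideal sheaf on $M$ generated by $\mathcal H$. It is coherent and invariant. By the comparison principle, $K$ is locally comparable to the sum of the squared moduli of any generators of $\mathcal J$.

{\it Step 1: near the boundary.} Given $p\in bM$, choose $Y$ with $\mu(p)(Y)\neq0$. Changing its sign if necessary, we find a coordinate box $V=V_1\times V'$ around $p$, with $V_1\subset\mathbb C$ a square, in which
\begin{equation}\label{box}
Z_Y=\partial/\partial z_1,\qquad M\cap V=\{\im z_1>b(z')\},
\end{equation}
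and the graph of $b$ stays away from the top and bottom of $V_1$. Being invariant and closed under limits, $\mathcal J$ is stable under $\partial/\partial z_1$. Expansion in powers of $z_1$ shows that, after shrinking $V'$, it is generated on $M\cap V$ by finitely many functions $h_k(z')$. These are holomorphic on all of $V$.

Each point of $V\cap bM$ is the center of arbitrarily small polydiscs having a slice $\{z_1=\mathrm{const}\}$ inside $M$. Suppose that a holomorphic function on such a polydisc belongs to $\mathcal J$ over $M$. Its $z_1$-derivatives along the slice lie in the ideal of the $h_k$. By analytic continuation in $z_1$, the function lies in that ideal on the whole polydisc. This applies in particular to translates of the generators chosen in another box.

Choose finitely many boxes $V_i$ and open sets $U_i'\Subset U_i\Subset V_i$ such that the sets $GU_i'$ cover $bM$. Let $r_i=\sum|h_k|^2$ on $V_i$. The pairs $(z,g)$ with $z\in bM\cap\bar U_j$ and $gz\in\bar U_i$ form a compact set. So the comparison principle gives $A>1$ and $t>0$ such that
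\[r_i(gz)\le A\,r_j(z)\qquad(|\rho(z)|\le t,\ z\in\bar U_j,\ gz\in\bar U_i),\]
and we may assume that the $GU_i'$ cover $\{|\rho|\le t\}$. Take smooth functions $\tau_i\le0$ that vanish on $U_i'$ and are less than $-\log A$ near the boundary of $U_i$. On $\{|\rho|<t\}$ put
\[\Lambda(z)=\max\{(\log r_i+\tau_i)(gz)\mid gz\in\bar U_i\}.\]
Terms with $gz$ near the boundary of $U_i$ do not affect the maximum. Hence $\Lambda$ is invariant and bounded above, and its complex Hessian is bounded below by a fixed negative multiple of the metric. Also $\Lambda\ge\log r_i$ on $U_i'$. Fix $-t<t_1<t_2<t_3<0$. Then $\Lambda=\log K+O(1)$ on $\{t_1\le\rho\le t_2\}$.

{\it Step 2: sections on a blow-up.} Let $\nu:\widehat M\to M$ be the blow-up of $\mathcal J$, and write $\rho$ also for $\rho\circ\nu$. Dividing the evaluation functional on $\mathcal H$ by a local generator of $\mathcal J\mathcal O_{\widehat M}$ gives a holomorphic $\mathcal H^*$-valued function without zeros, by the uniform boundedness principle. We obtain a continuous equivariant map $\pi:\widehat M\to\mathbb P(\mathcal H^*)$, and $(\nu,\pi)$ is injective and proper. In particular $G$ acts continuously on $\widehat M$.

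For a unit vector $f\in\mathcal H$, the function $\beta_f=|f|^2/K$ extends continuously to $\widehat M$ and factors through $\pi$. The family of all $\beta_f$ is equicontinuous. As $g\to\infty$, the operators $R(g)$ tend weakly to zero. Hence $\beta_f$ tends to zero at infinity on $\{\rho\le t_3\}$. By cocompactness there are finitely many unit vectors $f_i$ and a $\delta>0$ such that
\begin{equation}\label{cover}
\max_{i,g}\beta_{f_i}(gx)\ge4\delta\qquad(x\in\widehat M,\ \rho(x)\le t_2).
\end{equation}

Fix $f=f_i$ and an orthonormal basis $(e_k)$ of $\mathcal H$. On the compact set $\{\beta_f\ge\delta/3,\ \rho\le t_3\}$, the series $\sum|e_k/f|^2$ converges uniformly to $1/\beta_f$. Choose $N$ so that its tail beyond $N$ is at most $1/(2\delta)$ there, and so that $e_1,\dots,e_N$ generate $\mathcal J$ near the image of this set. Put $F=(e_1/f,\dots,e_N/f)$ and
\[W_i=\{\rho<t_3,\ \beta_f>\delta/3,\ |F|^2<2/\delta\}.\]
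On $W_i$ we have $\beta_f>2\delta/5$. So $F$, as a map to the ball of radius $\sqrt{2/\delta}$, is proper on $W_i\cap\{\rho\le s\}$ for $s<t_3$. Moreover $(\nu,F)$ embeds $W_i$ in $M\times\mathbb C^N$, so $|F|^2-\log(t_3-\rho)$ is strictly plurisubharmonic over the collar. By Theorem \ref{KS}, $W_i$ is holomorphically convex.

For $x\in\{\rho<t_3\}$, let $C_x$ be the union of the compact connected analytic subsets of $\{\rho<t_3\}$ that contain $x$ and on which $\pi$ is constant. The set $W_i$ is a union of fibers of $\pi$ in $\{\rho<t_3\}$, and all $e_k/f$ are holomorphic on it. So for $x\in W_i$, the set $C_x$ is the fiber through $x$ of the Remmert reduction of $W_i$. Over the collar, $C_x=\{x\}$ by the maximum principle.

Let $\mathcal S_x$ be the submodule of the stalk of $\nu^*\Omega^*$ generated by the sections defined near $C_x$. This definition is $G$-invariant. By Grauert's direct image theorem and Cartan's Theorem A, the sheaf $\mathcal S$ is generated on $W_i$ by the sections of $\nu^*\Omega^*$ over $W_i$. Thus $\mathcal S$ is coherent there, and it equals $\nu^*\Omega^*$ over the collar. Choose finitely many such sections that generate $\mathcal S$ on the compact set
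\[Q_i=\{\beta_{f_i}\ge\delta,\ \rho\le t_2\}\subset W_i,\]
and let $s_i$ be the sum of their squared norms. The comparison principle and properness give an integer $m\ge1$ with
\begin{equation}\label{comp}
s_i(gx)\le2^ms_j(x)\qquad(x\in Q_j,\ gx\in Q_i).
\end{equation}

{\it Step 3: patching.} On $M_{t_2}$, away from the zeros of $\mathcal J$, put
\[\varphi_0(z)=\max\{\log(|f_i|^{2m}s_i)(gz)\mid gz\in Q_i\}.\]
Each term is admissible where it is defined, and $|f_i|^{2m}=K^m\beta_{f_i}^m$. By \eqref{cover} and \eqref{comp}, terms with $\beta_{f_i}(gz)<2\delta$ can be omitted. By equicontinuity, near any point $z_0$ the maximum can therefore be taken over the fixed compact set of pairs $(i,g)$ with $\beta_{f_i}(gz_0)\ge3\delta/2$. Hence $\varphi_0$ is admissible. It is bounded above, so it extends to an admissible weight on $M_{t_2}$.

On $\{t_1\le\rho<t_2\}$ we have $\varphi_0=m\log K+O(1)=m\Lambda+O(1)$. For large $C$, the function
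\[\varphi_1=m\Lambda+C\big(\rho-(t_1+t_2)/2\big)\]
is admissible on $\{t_1<\rho<t\}$, is at most $\varphi_0$ near $\rho=t_1$, and is at least $\varphi_0$ near $\rho=t_2$. Define $\varphi$ to be $\varphi_0$ for $\rho\le t_1$, $\max(\varphi_0,\varphi_1)$ for $t_1<\rho<t_2$, and $\varphi_1$ for $\rho\ge t_2$. On $U_i'$, near $bM$, we may take for $a$ a small multiple of $h_k^m$ with $h_k\not\equiv0$.
\end{proof}

\section{Examples}

\subsection{Groups with a thin cone}
Let $\Phi\ge0$ be a continuous function on $\mathfrak g^*$ with $\Phi(0)=0$, and suppose that for some $s\ge0$,
\[\Phi(\Ad^*(g)\xi)=|\det\Ad^*(g)|^{-s}\,\Phi(\xi).\]
Then $\mathcal N\subset\{\Phi=0\}$. With $s=0$ this covers the groups having a nonconstant invariant polynomial, such as the product of an arbitrary Lie group with $\mathbb R$ or with $SL_2(\mathbb R)$. For an example with $s=1$, take $(SL_2(\mathbb Z)\times\mathbb R)\ltimes\mathbb R^3$, where $SL_2(\mathbb Z)$ acts on the first two coordinates and $r\in\mathbb R$ acts by $\mathrm{diag}(e^r,e^r,e^{-r})$. Here $\Phi(\xi)=|\xi_3|$, with $\xi_k$ the value of $\xi$ on the $k$th coordinate translation.

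\subsection{Trivial $L^2\mathcal O$}
Let $G_\alpha$ be the group of maps
\[(z_1,z_2)\longmapsto(e^rz_1+b_1,\ e^{\alpha r}z_2+b_2)\qquad(r,b_1,b_2\in\mathbb R).\]
For $\alpha\le0$, the function $\Phi=|\xi_1|^{-\alpha}|\xi_2|$ is invariant. So Theorem \ref{main} applies to all strongly pseudoconvex $G_\alpha$-bundles.

For $\alpha>1$, write $z=x+iy$ and let $M=\{y_2>|y_1|^\alpha\}$ inside $\widetilde M=\{y_2>0\}$. This is a strongly pseudoconvex $G_\alpha$-bundle over an interval, with invariant volume $y_2^{-2-2/\alpha}d\lambda$. For $\alpha=2$ it is the example of \cite{GHS} in other coordinates. If $f\in L^2\mathcal O(M)$, Plancherel's theorem gives
\[\int|f(x+iy)|^2dx=\int|\hat f(\xi)|^2e^{-2y\cdot\xi}d\xi.\]
Unless $f=0$, this is bounded below by a positive constant for bounded $y$. But $y_2^{-2-2/\alpha}$ is not integrable over $\{|y_1|^\alpha<y_2<1\}$. Hence $L^2\mathcal O(M)=\{0\}$. Since $G_\alpha\cong G_{1/\alpha}$, the range $0<\alpha<1$ is covered too.

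\subsection{A kernel with zeros up to the boundary}
Let $G_2$ act on a third variable by $w\mapsto e^rw$, and let $M=\{y_2>y_1^2+|w|^2\}\subset\mathbb C^3$. The invariant volume is $y_2^{-4}d\lambda$. The domain is convex, and $\log(|w|^8y_2^{-4})\le0$ is an admissible weight. By Theorem \ref{criterion}, every boundary point is a local peak point.

On the other hand, subharmonicity in $w$ shows that for $f\in L^2\mathcal O(M)$, the function $f(z,0)$ is square-integrable for the weight $(y_2-y_1^2)y_2^{-4}$. This weight is not integrable over $\{y_1^2<y_2<1\}$, so $f(z,0)=0$ as before. Thus $K$ vanishes on $\{w=0\}$, and Fefferman's expansion fails where this hyperplane meets $bM$.

Here $\mathcal N=\mathfrak g^*$. Indeed, when $\xi_1\neq0$, a translation annihilates the component of $\xi$ along the dilation generator, and dilations then contract $\xi$ with determinant tending to zero.

\section{Main Theorem}

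\begin{proof}[Proof of Theorem \ref{main}]
The lower bound in (1) is Proposition \ref{lower}. Since $K$ is invariant and $\zeta$ is nonzero at some point of $Gp$, it gives $\int\zeta^2K\,dV=\infty$. By Lemma \ref{stein}, $M$ is generically Stein.

The cone $\mathcal N$ is closed. So for small $t>0$, the boundary of $M_t$ also has a point whose moment lies outside $\mathcal N$. Proposition \ref{lower}, applied to $M_t$ and $\mathcal E=\Omega^*$, gives a nonzero square-integrable holomorphic section on $M_t$. It is bounded on $M$. Proposition \ref{section} now gives (2) and the first part of (3).

Suppose that $\mu(bM)\cap\mathcal N=\emptyset$. Let $\varphi_0=\log\sum|\sigma_k|^2$, where $(\sigma_k)$ is an orthonormal basis of the square-integrable holomorphic sections of $\Omega^*$ on $M$. This is an invariant admissible weight. By Proposition \ref{lower} and the compactness of $X$, it is bounded on $\{t_1\le\rho\le t_2\}$ for some $t_1<t_2<0$ close to $0$. As in Step 3 above, patch it on this shell with $C(\rho-(t_1+t_2)/2)$, which is admissible for $\rho>t_1$ when $C$ is large. The resulting admissible weight is bounded above on $M$ and bounded near $bM$. Lemmas \ref{hor} and \ref{local} give Fefferman's expansion at every boundary point.

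For the last assertion it is enough to show that $(x,s)\mapsto s\mu(x)$ is a submersion from $bM\times(0,\infty)$ to $\mathfrak g^*$. Its image is then open and cannot lie in a cone with empty interior. If it is not a submersion, there are $x\in bM$ and $Y\neq0$ such that $Z_Y\rho$ vanishes at $x$ together with its derivatives along $bM$. Then $\bar Z_Y(x)$ is tangent to $bM$, and so $\bar Z_YZ_Y\rho(x)=0$. This number is the Levi form evaluated on $Z_Y(x)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (c) implies (a).

Assume (b), with weight $\varphi$. Choose $x\in M$ in the collar such that $e^{-\varphi}$ is integrable near $x$; almost every point will do. Let $\chi$ be a cutoff function with small support, equal to $1$ near $x$. For large $C$, the weight $\varphi+C\rho+n\chi\log|z-x|^2$ is admissible and bounded above. With this weight, Lemma \ref{hor} solves $\dbar u=\dbar\chi$, and the estimate forces $u(x)=0$. Then $\chi-u$ is a nonzero element of $L^2\mathcal O(M)$, which is (a).

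Assume (a). By Lemma \ref{stein}, $M$ is generically Stein. If $\mu$ has a zero on $bM$, Proposition \ref{tangent} gives an invariant section $\sigma$, which is bounded on $M$ by cocompactness. Then $\log|\sigma|^2$ gives (b), and Proposition \ref{section} gives (c) and the expansion.

If $\mu$ has no zero on $bM$, the weight $\varphi$ of Proposition \ref{transverse} gives (b). By Lemmas \ref{hor} and \ref{local}, the expansion holds wherever the local functions $a$ do not vanish.

It remains to prove (c) in this case. Fix $p\in bM$ and a box as in \eqref{box}. The spectral theorem for the unitary group $R(\exp sY)$ on $L^2\mathcal O(M)$ provides $f\neq0$ with $\|Z_Y^jf\|\le C^j\|f\|$ for all $j$. The Taylor series of $f$ in $z_1$, taken along a slice inside $M$, then converges for all $z_1$. Thus $f$ extends holomorphically across $bM$ near $p$. By Lemma \ref{stein}, $M'=\{\rho-\epsilon\chi_0<0\}$ is generically Stein for a suitable $\chi_0$ with $\chi_0(p)>0$ and all small $\epsilon>0$.

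Let $a$ be the function attached to $p$ by Proposition \ref{transverse}, take $\tau$ from Lemma \ref{power}, and let $\chi$ be supported where $\varphi\ge\log|a|^2$. For small $\epsilon$ we have $M'\subset M_t$, and \eqref{levi} shows that $\re q$ is bounded above by a negative constant on $M'\cap\supp d\chi$. Lemma \ref{hor} solves $\dbar u=a(-q)^{-\tau}\dbar\chi$ with $u\in L^2(M')$. Since $p$ is an interior point of $M'$, the function $u$ is holomorphic near $p$. Therefore $\chi a(-q)^{-\tau}-u$ belongs to $L^2\mathcal O(M)$ and has a local peak at $p$.
\end{proof}

\end{document}
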